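\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Markovian Minimal Supersolutions of\\ Superquadratic BSDEs Are Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
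\maketitle

\begin{abstract}
We consider backward stochastic differential equations driven by a uniformly elliptic diffusion, with a generator comparable to $|z|^p$ for some $p>2$.
The generator need not be convex or monotone and is merely measurable in time and space.
We prove that the minimal supersolution solves the equation with equality before the terminal time and converges to the essential upper envelope of the terminal condition.
This gives a necessary and sufficient condition for solvability.
For the corresponding viscous Hamilton--Jacobi equation we obtain distributional solutions, higher integrability of the gradient and partial regularity.
Examples show that the control process can be unbounded, and that the theorem fails for any gap between the lower and the upper growth exponent.

\medskip\noindent
\textbf{Keywords:} Minimal Supersolutions; Superquadratic BSDEs; Markov Property; Viscous Hamilton--Jacobi Equations; Partial Regularity.

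\noindent\textbf{MSC:} 60H10, 60H30, 35F21, 35B65.
\end{abstract}

\section{Introduction}

The subject of this paper is the question of when the minimal supersolution of a Markovian backward stochastic differential equation (BSDE) is a solution.
Let $X$ be a diffusion driven by a Brownian motion $W$, $g$ a generator and $\varphi$ a terminal function.
A \emph{supersolution} is a pair $(Y,Z)$ with
\begin{equation}\label{eq:super}
 Y_s-\int_s^t g_r(X_r,Y_r,Z_r)\,dr+\int_s^t Z_r\,dW_r\ge Y_t\quad\text{and}\quad Y_T\ge\varphi(X_T)\tag{$\ast$}
\end{equation}
for $0\le s\le t\le T$.
Minimal supersolutions serve as a substitute for solutions, which may fail to exist when $g$ grows faster than quadratically in $z$ \cite{DHB,DHK}.
Under convexity assumptions, Drapeau and Mainberger \cite{DM} showed that the minimal supersolution has the form $u(t,X_t)$, where $u$ is a viscosity supersolution of the associated PDE.
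This leaves open whether the inequalities in \eqref{eq:super} are in fact equalities.
We settle the question for uniformly elliptic $X$ and generators of \emph{balanced growth},
\[
 \kappa^{-1}|z|^p-\kappa\le g_t(x,y,z)\le\kappa(1+|z|^p),\qquad p>2 .
\]
Beyond this, $g$ is only assumed measurable in $(t,x)$ and continuous in $(y,z)$, and $\varphi$ measurable and bounded from below.

The main result, Theorem \ref{thm:main}, states that if there is any supersolution, then there is a minimal one, and on $[0,T)$ it solves the BSDE whose terminal function is
\begin{equation}\label{eq:envelope}
 \hat\varphi(x):=\lim_{r\downarrow0}\ \esssup_{|x'-x|<r}\varphi(x').
\end{equation}
The only possible defect of the minimal supersolution is therefore an explicit jump at time $T$.
As a consequence, the BSDE has a solution if and only if it has a supersolution and $\varphi$ coincides almost everywhere with an upper semicontinuous function.
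Supersolutions exist if $\varphi$ grows at most like a small multiple of $|x|^{p/(p-1)}$, and this exponent is optimal.

The second result, Theorem \ref{thm:pde}, is the analytic statement behind the first.
Approximate $g$ from below by Lipschitz generators.
The nonlinear terms of the approximating PDEs are then a priori bounded only in $L^1$ and could concentrate to a singular measure.
For $p\le2$ an exponential change of variables excludes this, but that device is not available for $p>2$.
We show instead that the limit $u$ cannot fall quickly in time unless its gradient is large on a fixed proportion of a suitably scaled cylinder.
A covering argument then rules out concentration.
It also shows that $Du\in L^{p+\varepsilon}_\loc$, and that $Du$ is continuous outside a closed set of vanishing parabolic Hausdorff measure of dimension $d+\frac{p-2}{p-1}$.

Thirdly, we show that the growth condition is sharp.
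For any $2<q<p$ there is a $C^2$ generator, convex in $z$ and with growth between $|z|^q$ and $|z|^p$, whose minimal supersolution jumps before $T$, although $X$ is a Brownian motion and $\varphi$ is smooth and bounded.
Ellipticity cannot be dropped either.
Moreover, under the assumptions of the main theorem $Z$ can be unbounded away from the terminal time, so the theorem cannot be reached through a gradient bound.

We now describe earlier work.
Existence for Lipschitz and for quadratic generators is due to Pardoux and Peng \cite{PP} and Kobylanski \cite{Kob}.
For convex superquadratic $g(z)$, Delbaen, Hu and Bao \cite{DHB} showed that bounded solutions need not exist and are not unique when they do.
They also obtained Markovian solutions for additive noise and bounded continuous $\varphi$.
Richou \cite{Ric} and Masiero and Richou \cite{MR} extended this to unbounded and less regular data, and Cheridito and Nam \cite{CN} treated data with bounded Malliavin derivative.
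These existence results rest on pointwise bounds for $Z$.
Minimal supersolutions are constructed in \cite{Peng,DHK,HKM}, and \cite{DKRT} uses convex duality to give conditions under which they are solutions.
On the PDE side, H\"older estimates depending only on the growth of the Hamiltonian are proved in \cite{CC,CS}.
Maximal regularity is known for Hamiltonians with more structure, see \cite{CG,Cir}.
The closest result to ours is that of Cardaliaguet, Porretta and Tonon \cite{CPT}, who proved Sobolev regularity for \emph{first order} Hamilton--Jacobi equations by a reverse H\"older inequality.
We borrow their use of intrinsic cylinders, which in turn builds on \cite{KL,Geh}.
At scales where the diffusion dominates we follow the small perturbation method of Savin \cite{Sav}, see also \cite{Wang}.
To our knowledge, neither the existence of Markovian solutions nor the absence of a defect was known for superquadratic generators that are only measurable in $(t,x)$, even for $g=a(t,x)|z|^p$ and $X=W$.

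Section \ref{sec2} fixes the notation and lists the linear theory we use.
Section \ref{sec3} states the main theorem and constructs $u$.
Section \ref{sec4} excludes concentration and completes the proof, and Section \ref{sec5} contains the examples.
A regularity lemma is proved in the appendix.

\section{Setting and notation}\label{sec2}

Fix $T>0$, $d\ge1$, $p>2$ and $\kappa\ge1$, and put
\[
 p'=\frac p{p-1}\in(1,2),\qquad \alpha=2-p'=\frac{p-2}{p-1}\in(0,1).
\]
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $T,d,p,\kappa$ and may change from line to line.
Let $W$ be a $d$-dimensional Brownian motion with augmented natural filtration $(\mathcal F_t)$.
We write $\mathcal S$ for the real c\`adl\`ag adapted processes, and $\mathcal L$ for the $\R^d$-valued progressive processes with $\int_0^T|Z_t|^2dt<\infty$ almost surely.

The process $X^{t,x}$ solves $dX_s=\mu_s(X_s)ds+\sigma_s(X_s)dW_s$ and starts from $x\in\R^d$ at time $t$.
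We put $X=X^{0,X_0}$ for a fixed $X_0\in\R^d$, and assume
\begin{enumerate}[label=\textsc{(ell)},leftmargin=40pt]
 \item\label{ell} $\mu$ and $\sigma$ are Borel, bounded by $\kappa$ and $\kappa$-Lipschitz in $x$, and $\sigma\sigma^\top\ge\kappa^{-1}I$.
\end{enumerate}
Let $a=\frac12\sigma\sigma^\top$ and $Lw=\tr(aD^2w)+\mu\cdot Dw$, where $D$ acts on $x$.
Since $Lw=\dv(aDw)+(\mu-\dv a)\cdot Dw$, the distribution $Lw$ is defined as soon as $Dw\in L^1_\loc$.

We write $\cO=(0,T)\times\R^d$, denote space-time points by $e=(t,x)$, and Lebesgue measure by $|\cdot|$ or $de$.
The open balls of the parabolic metric $\|e\|=|t|^{1/2}\vee|x|$ are $Q_r(e)=(t-r^2,t+r^2)\times B_r(x)$.
For a cylinder $Q=(t_1,t_2)\times B$ over a ball $B$, the parabolic boundary is $\partial_pQ=(\{t_2\}\times\bar B)\cup([t_1,t_2]\times\partial B)$.
By $\cW(Q)$ we denote the space of functions with $w,\partial_tw,Dw,D^2w\in L^{d+3}(Q)$.
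Its norm controls the parabolic Lipschitz norm of $w$ and a H\"older norm of $Dw$, and It\^o's formula holds for such functions \cite{KryBook}.

The following facts hold under \ref{ell}.
Note that \ref{ell} is preserved by the change of variables $(t,x)\mapsto(t_0+r^2t,x_0+rx)$ with $r\le1$.
\begin{enumerate}[label=(L\arabic*),leftmargin=40pt]
 \item\label{L1} For $s>t$, the law of $X^{t,x}_s$ has a strictly positive density bounded by $C(s-t)^{-d/2}$ \cite{Aro}.
 \item\label{L2} Let $Q$ be a cylinder or $\cO$. For $F\in L^{d+3}(Q)$, the equation $(\partial_t+L)w=F$ has a solution with zero terminal and lateral data and $\|w\|_{\cW(Q)}\le C\|F\|_{L^{d+3}}$.
 Every $w\in\cW(Q)$ satisfies $\|w\|_{\cW(Q')}\le C(\|(\partial_t+L)w\|_{L^{d+3}(Q)}+\|w\|_{L^{d+3}(Q)})$ for $Q'\Subset Q$.
 Here $C$ also depends on $Q$ and $Q'$ \cite{DK}.
 \item\label{L3} If $Q$ is a cylinder, $w\in\cW(Q)$ and $(\partial_t+L)w\ge-N|Dw|$ for some constant $N$, then the maximum of $w$ over $\bar Q$ is attained on $\partial_pQ$ \cite{Kry76}.
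\end{enumerate}

\section{Markovian minimal supersolutions}\label{sec3}

A \emph{generator} is a Borel function $g\colon[0,T]\times\R^d\times\R\times\R^d\to\R$ that is bounded from below and continuous in $(y,z)$.
As in \cite{DHK,DM}, $\cA(X)$ is the set of $(Y,Z)\in\mathcal S\times\mathcal L$ that satisfy \eqref{eq:super} and for which $\int Z\,dW$ is a supermartingale.
The last requirement is automatic if $Y$ is bounded from below.
An element of $\cA(X)$ is \emph{minimal} if its first component, then denoted by $\cE(X)$, lies below that of every other element.
It is a \emph{solution} if both inequalities in \eqref{eq:super} are equalities.
Our assumption on the generator is
\begin{enumerate}[label=\textsc{(bal)},leftmargin=40pt]
 \item\label{bal} $\kappa^{-1}|z|^p-\kappa\le g_t(x,y,z)\le\kappa(1+|z|^p)$.
\end{enumerate}
Throughout, $\varphi\colon\R^d\to\R$ is Borel and bounded from below.
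Its envelope $\hat\varphi$ from \eqref{eq:envelope} is the smallest upper semicontinuous function that dominates $\varphi$ almost everywhere.

\begin{theorem}\label{thm:main}
Assume \ref{ell}, \ref{bal} and $\cA(X)\neq\emptyset$.
Then there is a unique minimal supersolution $(\cE(X),Z)$.
It satisfies $E\int_0^T|Z_t|^pdt<\infty$, $\cE_T(X)=\varphi(X_T)$ and
\begin{equation}\label{eq:main}
 \cE_t(X)=\hat\varphi(X_T)+\int_t^Tg_s(X_s,\cE_s(X),Z_s)\,ds-\int_t^TZ_s\,dW_s,\qquad 0\le t<T .
\end{equation}
Moreover, $\cE_t(X)=u(t,X_t)$ and $Z_t=\sigma_t^\top(X_t)Du(t,X_t)$ on $(0,T)$, where $u$ is a continuous function on $\cO$ with weak gradient $Du$.
\end{theorem}

\begin{corollary}\label{cor:solv}
Under \ref{ell} and \ref{bal} the following are equivalent:
\begin{enumerate}[label=(\roman*)]
 \item the BSDE has a solution;
 \item $\cA(X)\ne\emptyset$ and the minimal supersolution is a solution;
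 \item $\cA(X)\ne\emptyset$ and $\varphi$ equals an upper semicontinuous function almost everywhere.
\end{enumerate}
Furthermore, there are constants $c,C$ such that $\cA(X)\neq\emptyset$ if $\varphi(x)-c|x|^{p'}$ is essentially bounded from above, and only if $\varphi(x)-C|x|^{p'}$ is.
\end{corollary}

Both statements are proved at the end of Section \ref{sec4}.
Replacing $Y_t$ by $Y_t-\inf\varphi+\kappa(T-t)$ and changing the data accordingly, we assume from now on that
\begin{equation}\label{eq:normal}
 \varphi\ge0\qquad\text{and}\qquad\kappa^{-1}|z|^p\le g\le2\kappa(1+|z|^p).
\end{equation}
The upper bound on $g$ is not used in the next three lemmas.

Following \cite{LSM}, define
\[
 g^n_t(x,y,z)=\inf_{y',z'}\big\{g_t(x,y',z')\wedge n+n|y-y'|+n|z-z'|\big\}.
\]
These generators are bounded, nonnegative and Lipschitz in $(y,z)$.
They increase to $g$, locally uniformly in $(y,z)$ by Dini's theorem.
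Let $u_n(t,x)$ be the value at time $t$ of the square integrable solution of the BSDE with generator $g^n$, terminal function $\varphi\wedge n$ and forward process $X^{t,x}$.
Let $(Y^n,Z^n)$ be the solution for the forward process $X$.
By the comparison theorem the $u_n$ are bounded, nonnegative and increasing in $n$.
We set
\[
 u:=\sup_nu_n .
\]

\begin{lemma}\label{lem:approx}
The function $u_n$ belongs to $\cW_\loc(\cO)$ and satisfies
\begin{equation}\label{eq:pden}
 -(\partial_t+L)u_n=f_n:=g^n_t(x,u_n,\sigma^\top Du_n).
\end{equation}
We have $Y^n_t=u_n(t,X_t)$ and $Z^n_t=\sigma^\top_t(X_t)Du_n(t,X_t)$.
Every $(Y,Z)\in\cA(X)$ satisfies $Y\ge Y^n$.
\end{lemma}

\begin{proof}
By \cite[Theorem 4.1]{EPQ}, the solutions are of the form $(u_n,\zeta_n)(s,X^{t,x}_s)$ with Borel functions $u_n,\zeta_n$.
Hence
\[
 u_n(t,x)=E\Big[(\varphi\wedge n)(X^{t,x}_T)+\int_t^TF(s,X^{t,x}_s)\,ds\Big]
\]
with the bounded Borel function $F=g^n(\cdot,u_n,\zeta_n)$.
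For smooth compactly supported data in place of $\varphi\wedge n$ and $F$, this expectation solves the linear equation in $\cW(\cO)$, by \ref{L2} and It\^o's formula.
Approximate the data boundedly and almost everywhere.
The expectations converge by \ref{L1}, and the interior estimate gives $u_n\in\cW_\loc(\cO)$ with $-(\partial_t+L)u_n=F$.
It\^o's formula and \ref{L1} then show that $\zeta_n=\sigma^\top Du_n$ almost everywhere.

Let $(Y,Z)\in\cA(X)$.
Conditioning in \eqref{eq:super} gives $Y\ge0$.
Since $g^n\le g$, the pair is also a supersolution for $g^n$.
Linearizing $g^n$, we find a bounded process $\beta$ and an equivalent measure under which $\exp(\int_0^t\beta_sds)(Y_t-Y^n_t)$ is a local supermartingale.
It is bounded from below and nonnegative at $T$, hence nonnegative.
\end{proof}

In particular $u$ is lower semicontinuous on $\cO$.
Since $f_n\ge0$, we also have
\begin{equation}\label{eq:excessive}
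 u(t,x)\ge E\big[u(\tau,X^{t,x}_\tau)\big],\qquad0\le t<\tau<T .
\end{equation}

\begin{lemma}\label{lem:limit}
Suppose that $u$ is locally bounded on $\cO$.
Then $Du_n\to Du$ in $L^1_\loc(\cO)$, and $f_n\to f:=g_t(x,u,\sigma^\top Du)$ locally in measure.
The measures $f_n\,de$ converge vaguely to the Radon measure
\begin{equation}\label{eq:nu}
 \nu:=-(\partial_t+L)u,\qquad\text{and}\qquad\nu\ge f\,de\ge c|Du|^p\,de .
\end{equation}
\end{lemma}

\begin{proof}
We use the truncation argument of \cite{BM}.
Let $0\le\zeta\in C_c^\infty(\cO)$, and let $M$ bound $u$ on the support of $\zeta$.
Testing \eqref{eq:pden} with $(M-u_n)\zeta^2$ and using $f_n\ge0$ shows that $(Du_n)$ is bounded in $L^2_\loc$.
Testing with $\zeta$ then shows that $(f_n)$ is bounded in $L^1_\loc$.
For $k>n$ put $w=u_k-u_n\ge0$, and test the equation for $w$ with $(w\wedge\varepsilon)\zeta$.
By these bounds,
\[
 \int_{\{w<\varepsilon\}}|Dw|^2\zeta\,de\le N\varepsilon
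\]
with $N$ independent of $n,k,\varepsilon$.
As $w\to0$ locally in measure when $n,k\to\infty$, the sequence $(Du_n)$ is locally Cauchy in measure.
By the $L^2$ bound it converges in $L^1_\loc$, and the convergence of $f_n$ in measure follows.
Finally, the nonnegative functions $f_n$ converge to $\nu$ as distributions, hence vaguely, and Fatou's lemma gives $\nu\ge f\,de$.
\end{proof}

Our aim is to prove that $\nu=f\,de$.
We first use the lower bound in \eqref{eq:nu} to compare averages of $u$ along a curve.
Fix a probability density $\chi$ that is the square of a function in $C_c^\infty(B_1)$.
For Lipschitz functions $\xi\colon[t,s]\to\R^d$ and $r\colon[t,s]\to(0,\infty)$, where $0<t<s<T$, put
\[
 m(\tau,x)=r(\tau)^{-d}\chi\Big(\frac{x-\xi(\tau)}{r(\tau)}\Big),\qquad I(\tau)=\int u(\tau,x)m(\tau,x)\,dx .
\]
Inequalities like \eqref{eq:HL} below are familiar from the H\"older theory, compare \cite{CC,CS}.

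\begin{lemma}\label{lem:HL}
Suppose that $u$ is locally bounded on $\cO$.
There is a function $A\ge0$ such that
\begin{equation}\label{eq:moving}
 I(s)-I(t)\le\int_t^s\!\!\int\big(A|Du|-f\big)m\,dx\,d\tau,\qquad
 \int A^{p'}m\,dx\le C\big(1+|\xi'|+|r'|+r^{-1}\big)^{p'},
\end{equation}
where $C$ depends only on $d$, $p$ and the bounds on $\mu,\sigma$.
Moreover, for all $0\le t<s<T$ and $x,x'\in\R^d$,
\begin{equation}\label{eq:HL}
 u(s,x')\le u(t,x)+C\ell(s-t,x'-x),\qquad\text{where}\quad\ell(h,x):=\frac{|x|^{p'}}{h^{p'-1}}+h^{\alpha/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_\tau m=-\dv(mV)$ with $V=\xi'+r'(x-\xi)/r$.
By \eqref{eq:pden},
\[
 \frac d{d\tau}\int u_nm\,dx=\int Du_n\cdot\big(mV+\dv(am)-\mu m\big)\,dx-\int f_nm\,dx .
\]
Integrate in time and let $n\to\infty$, using Lemma \ref{lem:limit} and Fatou's lemma.
This gives the first inequality in \eqref{eq:moving} with $A=C(1+|\xi'|+|r'|+|Dm|/m)$ on $\{m>0\}$.
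The second holds because $|D\chi|^{p'}\chi^{1-p'}$ is bounded, $\chi$ being a square and $p'<2$.

Let $t>0$.
Let $\xi$ be affine from $x$ to $x'$, and $r(\tau)=(\varepsilon^2+(\tau-t)\wedge(s-\tau))^{1/2}$.
Then $|r'|=1/(2r)$, and $\int_t^sr^{-p'}d\tau\le C(s-t)^{\alpha/2}$ since $p'<2$.
As $f\ge c|Du|^p$, Young's inequality gives $I(s)-I(t)\le C\ell(s-t,x'-x)$.
Let $\varepsilon\to0$.
By lower semicontinuity $\liminf I(s)\ge u(s,x')$, and $I(t)\to u(t,x)$ at Lebesgue points of $u(t,\cdot)$.
So \eqref{eq:HL} holds for every $t>0$ and almost every $x$.
For arbitrary $(t,x)$ and $\tau\in(t,s)$, \eqref{eq:excessive} and \ref{L1} now give
\[
 u(t,x)\ge u(s,x')-CE\big[\ell(s-\tau,x'-X^{t,x}_\tau)\big],
\]
and we let $\tau\downarrow t$.
\end{proof}

From here to the end of the proof of Theorem \ref{thm:main} we assume its hypotheses, normalized as in \eqref{eq:normal}.
By Lemma \ref{lem:approx}, $u(0,X_0)<\infty$.
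Let $u^{(k)}$ be the function $u$ that belongs to the terminal function $\varphi\wedge k$.
It is bounded by $k+2\kappa T$, so \eqref{eq:HL} applies to it.
Since $u_k\le u^{(k)}\le u$, we obtain
\begin{equation}\label{eq:locbound}
 u(s,x)\le u(0,X_0)+C\ell(s,x-X_0),\qquad(s,x)\in\cO .
\end{equation}
Thus $u$ is locally bounded, and the two preceding lemmas apply to it.

By the upper bound on $g$, there is $\Lambda=\Lambda(d,p,\kappa)$ with $g_t(x,y,\sigma_t^\top(x)z)\le\Lambda(1+|z|^p)$.
In particular,
\begin{equation}\label{eq:twosided}
 0\le-(\partial_t+L)u_n\le\Lambda(1+|Du_n|^p).
\end{equation}
We call $\psi\in\cW(Q)$ a \emph{barrier} on a cylinder $Q\Subset\cO$ if $-(\partial_t+L)\psi\ge\Lambda(1+|D\psi|^p)$.
Since $Du_n$ and $D\psi$ are bounded on $Q$, \ref{L3} applies to $u_n-\psi$.
Hence every barrier satisfies
\begin{equation}\label{eq:comparison}
 \sup_{\bar Q}(w-\psi)=\sup_{\partial_pQ}(w-\psi)\qquad\text{for }w=u_n\text{, and therefore for }w=u .
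\end{equation}

\begin{proposition}\label{prop:cont}
The function $u$ is continuous on $\cO$, and $u(t,X_t)\to\hat\varphi(X_T)$ almost surely as $t\uparrow T$.
Moreover,
\begin{equation}\label{eq:HLT}
 \hat\varphi(x')\le u(t,x)+C\ell(T-t,x'-x),\qquad0\le t<T,\quad x,x'\in\R^d .
\end{equation}
\end{proposition}

\begin{proof}
Fix $e_0=(t_0,x_0)\in\cO$ and $\varepsilon>0$, and let $\bar u=\lim_{r\downarrow0}\sup_{Q_r(e_0)}u$.
Put $h=4^{-p-1}\Lambda^{-1}\varepsilon^{1-p}\rho^p$, $Q=(t_0-h,t_0+h)\times B_\rho(x_0)$ and
\[
 \psi(t,x)=\bar u-\varepsilon+2\varepsilon\frac{|x-x_0|^2}{\rho^2}+\varepsilon\frac{t_0+h-t}{2h}.
\]
On $Q$ we have $-\partial_t\psi=2\Lambda(4\varepsilon/\rho)^p$, $|D\psi|\le4\varepsilon/\rho$ and, for $\rho\le 1$, $|L\psi|\le C\varepsilon\rho^{-2}$.
Since $p>2$, $\psi$ is a barrier for small $\rho$.
For small $\rho$ we also have $u\le\bar u+\varepsilon\le\psi$ on the lateral boundary.
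But $\psi(e_0)<\bar u$.
By \eqref{eq:comparison} there is thus $x'\in\bar B_\rho(x_0)$ with $u(t_0+h,x')>\bar u-\varepsilon$.
As $\rho^{p'}h^{1-p'}=C\varepsilon$, inequality \eqref{eq:HL} gives $u(e_0)\ge\bar u-C\varepsilon-Ch^{\alpha/2}$.
Letting $\rho\to0$ and then $\varepsilon\to0$ shows that $u$ is upper semicontinuous, hence continuous.

Almost surely, $\liminf_{s\uparrow T}u(s,X_s)\ge\sup_nY^n_T=\varphi(X_T)$.
Apply \eqref{eq:HL} with $x'=X_s$ and let $s\uparrow T$.
By \ref{L1} we get $\varphi(x')\le u(t,x)+C\ell(T-t,x'-x)$ for almost every $x'$.
The right side is continuous in $x'$, which proves \eqref{eq:HLT}.
The paths of $X$ are H\"older continuous of some order greater than $1/p$, so $\ell(T-t,X_T-X_t)\to0$.
Hence $\liminf_{t\uparrow T}u(t,X_t)\ge\hat\varphi(X_T)$.

For the converse, fix $x_0$ and $b>\hat\varphi(x_0)$, and choose $\rho$ with $\varphi\le b$ almost everywhere on $B_{2\rho}(x_0)$.
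Since $f_n$ and $\varphi\wedge n$ are bounded, $\limsup_{t\uparrow T}\sup_{\bar B_\rho(x_0)}u_n(t,\cdot)\le b$ for each $n$.
By \eqref{eq:locbound}, $u$ is bounded by some $M$ on $[T/2,T)\times\bar B_\rho(x_0)$.
For $N$ large,
\[
 \psi=b+M|x-x_0|^2/\rho^2+N(T-t)
\]
is a barrier on $(T/2,t_2)\times B_\rho(x_0)$ for all $t_2<T$.
Letting $t_2\uparrow T$ in \eqref{eq:comparison} gives $u_n\le\psi$ there, and so $u\le\psi$.
Therefore $\limsup_{(t,x)\to(T,x_0)}u(t,x)\le\hat\varphi(x_0)$, the limit being taken within $\cO$.
\end{proof}

\section{From supersolutions to solutions}\label{sec4}

Call a point of $\cO$ \emph{regular} if $\sup_n|Du_n|$ is bounded on a neighborhood of it.
The remaining points form a relatively closed set $\Sigma\subseteq\cO$.
Near a regular point the $f_n$ are uniformly bounded.
By \ref{L2} and Lemma \ref{lem:limit} it follows that
\begin{equation}\label{eq:regular}
 Du_n\to Du\ \text{locally uniformly}\quad\text{and}\quad\nu=f\,de\qquad\text{on }\cO\setminus\Sigma .
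\end{equation}
It remains to show that $\nu(\Sigma)=0$.
The following criterion is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:epsreg}
There are $\varepsilon_0,r_0\in(0,1)$, depending only on $d,p,\kappa$, with the following property.
If $r\le r_0$, $Q_r(e)\Subset\cO$ and $\osc_{Q_r(e)}u\le\varepsilon_0r^\alpha$, then $e$ is regular and $|Du(e)|\le8r^{\alpha-1}$.
\end{lemma}

Where $|Du|$ is of size $\lambda\ge1$, the nonlinear term acts like a transport with speed $\lambda^{p-1}$.
It dominates the diffusion at spatial scales $\rho\ge\lambda^{1-p}$.
For such $\rho$ and $e_0=(t_0,x_0)$ we therefore use the cylinders and densities
\[
 Q^\lambda_\rho(e_0)=(t_0-\lambda^{1-p}\rho,\,t_0+\lambda^{1-p}\rho)\times B_\rho(x_0),\qquad
 \Theta^\lambda_\rho(e_0)=\frac{\nu(Q^\lambda_\rho(e_0))}{\lambda\rho^{d+1}} .
\]
At the smallest scale $r=\lambda^{1-p}$ we have $Q^\lambda_r=Q_r$ and $\lambda r=r^\alpha$.

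Given $Q^\lambda_{6\rho}(e_0)\Subset\cO$, define the rescaled function
\[
 v(t,x)=\frac1{\lambda\rho}\,u\big(t_0+\lambda^{1-p}\rho t,\ x_0+\rho x\big).
\]
The cylinder $Q^\lambda_{k\rho}(e_0)$ becomes $K_k:=(-k,k)\times B_k$, and $Du/\lambda$ becomes $Dv$.
The operator $L$ becomes $\tilde L$, with coefficients $\tilde a=\lambda^{1-p}\rho^{-1}a$ and $\tilde\mu=\lambda^{1-p}\mu$, evaluated at the original point.
Thus $\tilde a$, $D\tilde a$ and $\tilde\mu$ are bounded by $C$.
The measure $\tilde\nu=-(\partial_t+\tilde L)v$ satisfies
\begin{equation}\label{eq:rescaled}
 \tilde\nu(K_k)=k^{d+1}\Theta^\lambda_{k\rho}(e_0),\qquad\tilde\nu\ge c|Dv|^p\,de .
\end{equation}
The barrier condition becomes $-(\partial_t+\tilde L)\psi\ge\Lambda(\lambda^{-p}+|D\psi|^p)$.
Finally, \eqref{eq:HL} holds for $v$ with the same constant, because
\[
 \frac1{\lambda\rho}\,\ell(\lambda^{1-p}\rho h,\rho x)=\frac{|x|^{p'}}{h^{p'-1}}+\big(\lambda^{p-1}\rho\big)^{\alpha/2-1}h^{\alpha/2}\le\ell(h,x).
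\]

The next lemma is the central step.
It shows that a cylinder on which the gradient is small in $L^1$ carries little mass in its middle.

\begin{lemma}\label{lem:flat}
For every $\varepsilon\in(0,1)$ there are $\eta(\varepsilon)>0$ and $\lambda(\varepsilon)\ge1$, depending otherwise only on $T,d,p,\kappa$, with the following property.
Let $\lambda\ge\lambda(\varepsilon)$, $\rho\ge\lambda^{1-p}$ and $Q^\lambda_{6\rho}(e_0)\Subset\cO$.
If
\[
 \Theta^\lambda_{6\rho}(e_0)\le1\qquad\text{and}\qquad\int_{K_6}|Dv|\,de\le\eta(\varepsilon),
\]
then $\osc_{K_2}v\le\varepsilon$ and $\Theta^\lambda_\rho(e_0)\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $\gamma\in(0,1)$ and $\delta\in(0,1/8)$ be small numbers, to be chosen in this order, and put $\eta=\delta^{2+d/2}$.
For $\zeta\in C_c^\infty(B_6)$, the definition of $\tilde\nu$, an integration by parts and the continuity of $v$ give
\begin{equation}\label{eq:balance}
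 \Big|\int\big(v(t,x)-v(s,x)\big)\zeta(x)\,dx-\int_{(t,s)\times B_6}\zeta\,d\tilde\nu\Big|\le C\|\zeta\|_{C^1}\eta,\qquad-6\le t<s\le6 .
\end{equation}
Let $\bar v(t)=\int v(t,x)\chi(x)\,dx$.
By \eqref{eq:balance} and \eqref{eq:rescaled},
\begin{equation}\label{eq:mono}
 -C\eta\le\bar v(t)-\bar v(s)\le C,\qquad-6\le t<s\le6 .
\end{equation}

\emph{Step 1: $v$ has bounded oscillation.}
Averaging \eqref{eq:HL} against $\chi$ at the times $\pm6$ gives $\bar v(6)-C\le v\le\bar v(-6)+C$ on $K_5$.
By \eqref{eq:mono}, $\osc_{K_5}v\le M$ for some constant $M=M(T,d,p,\kappa)\ge1$.

\emph{Step 2: $v$ is almost a function of time.}
We claim that
\begin{equation}\label{eq:horizontal}
 \bar v(t+2\delta)-C\delta^{\alpha/2}\le v(t,x)\le\bar v(t-2\delta)+C\delta^{\alpha/2},\qquad|t|\le4,\ |x|\le2 .
\end{equation}
There is $\tau\in(t-2\delta,t-\delta)$ with $v(\tau,\cdot)\in W^{1,1}(B_3)$ and $\int_{B_3}|Dv(\tau,\cdot)|\,dx\le\eta/\delta$.
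By Poincar\'e's inequality, $\int_{B_3}|v(\tau,\cdot)-\bar v(\tau)|\,dx\le C\eta/\delta$.
So there is $x'\in B_{\sqrt\delta}(x)$ with $|v(\tau,x')-\bar v(\tau)|\le C\eta\delta^{-1-d/2}=C\delta$.
Since $\ell(t-\tau,x-x')\le C\delta^{\alpha/2}$, the upper bound follows from \eqref{eq:HL} and \eqref{eq:mono}.
The lower bound is obtained in the same way with $\tau\in(t+\delta,t+2\delta)$.

\emph{Step 3: this function of time is almost constant.}
On $Q=(-4,4)\times B_1$ consider
\[
 \psi(t,x)=\beta|x|^2-\gamma t+8M\big((-3-t)^+\big)^2 .
\]
Here $-(\partial_t+\tilde L)\psi\ge\gamma-C\beta$ and $|D\psi|\le2\beta$.
Hence $\psi$ is a barrier if $\beta=c\gamma$ with $c$ small, and $\lambda$ is large in terms of $\gamma$.
By \eqref{eq:comparison}, the maximum of $v-\psi$ over $\bar Q$ is attained at some $(t,x)\in\partial_pQ$.
We have $t\ge-7/2$ by Step 1, since $\psi(0,0)=0$ and $\psi\ge2M$ at earlier times.
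Suppose that $|x|=1$.
Then $(t-4\delta,0)\in\bar Q$, and \eqref{eq:horizontal} gives
\[
 v(t,x)\le v(t-4\delta,0)+C\delta^{\alpha/2},\qquad\text{whereas}\qquad\psi(t,x)\ge\psi(t-4\delta,0)+\beta-C\delta .
\]
This contradicts maximality if $\delta$ is small in terms of $\gamma$.
Therefore $t=4$.
Comparing with the point $(-3,0)$ yields $v(-3,0)\le v(4,x)+7\gamma$.
By \eqref{eq:horizontal},
\[
 \bar v(-3+2\delta)-\bar v(4-2\delta)\le7\gamma+C\delta^{\alpha/2}.
\]
By \eqref{eq:horizontal} and \eqref{eq:mono}, the values of $v$ on $K_2$ lie between $\bar v(4-2\delta)-C\delta^{\alpha/2}$ and $\bar v(-3+2\delta)+C\delta^{\alpha/2}$.
Thus $\osc_{K_2}v\le7\gamma+C\delta^{\alpha/2}$.

Finally, take $0\le\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$ in \eqref{eq:balance}.
This gives $\Theta^\lambda_\rho(e_0)=\tilde\nu(K_1)\le C(\osc_{K_2}v+\eta)$.
Both bounds are at most $\varepsilon$ once $\gamma$ and then $\delta$ are small enough.
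\end{proof}

For a compact set $U\subset\cO$, let $U^\delta$ be its closed $\delta$-neighborhood in the metric $|t|\vee|x|$.
Put
\[
 \Sigma_\lambda=\Sigma\cup\{e\in\cO\setminus\Sigma\colon|Du(e)|>8\lambda\}.
\]

\begin{proposition}\label{prop:level}
Let $U$ be compact and $\delta\in(0,1]$, with $U^\delta\subset\cO$.
Then
\begin{equation}\label{eq:level}
 \nu(\Sigma_\lambda\cap U)\le C\lambda^p\,\big|\{|Du|>c\lambda\}\cap U^\delta\big|
 \qquad\text{for all }\lambda\ge\lambda_0:=C\big(1+\nu(U^\delta)\big)\delta^{-d-1}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:rescaled} and H\"older's inequality, $\int_{K_6}|Dv|\,de\le C\Theta^\lambda_{6\rho}(e_0)^{1/p}$.
Choose $\varepsilon_1\in(0,1)$ so small that $\Theta^\lambda_{6\rho}(e_0)\le\varepsilon_1$ implies $\int_{K_6}|Dv|\,de\le\eta(\varepsilon_0)$.
Choose the constant in $\lambda_0$ so large that every $\lambda\ge\lambda_0$ satisfies $\lambda\ge\lambda(\varepsilon_0)\vee\lambda(\varepsilon_1)$, $\lambda^{1-p}\le r_0\wedge(\delta/6)$ and
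\begin{equation}\label{eq:top}
 \Theta^\lambda_\rho(e)\le\varepsilon_1\qquad\text{for }e\in U,\quad\delta/36\le\rho\le\delta .
\end{equation}

Let $e\in\Sigma_\lambda\cap U$ and $r=\lambda^{1-p}$.
If $\Theta^\lambda_{6r}(e)\le\varepsilon_1$, Lemma \ref{lem:flat} gives $\osc_{Q_r(e)}u\le\varepsilon_0\lambda r=\varepsilon_0r^\alpha$.
By Lemma \ref{lem:epsreg}, $e$ is then regular with $|Du(e)|\le8\lambda$, a contradiction.
Hence $\Theta^\lambda_{6r}(e)>\varepsilon_1$.
Let $\rho=\rho(e)$ be the largest number of the form $6^jr\le\delta$, $j\ge1$, with $\Theta^\lambda_\rho(e)>\varepsilon_1$.
By \eqref{eq:top} we have $36\rho<\delta$, and so
\[
 \Theta^\lambda_\rho(e)>\varepsilon_1,\qquad\Theta^\lambda_{6\rho}(e)\le1,\qquad\Theta^\lambda_{36\rho}(e)\le1 .
\]
Rescale at $e$ with this $\rho$.
Lemma \ref{lem:flat} with $\varepsilon=\varepsilon_1$ forces $\int_{K_6}|Dv|\,de>\eta(\varepsilon_1)$, while $\int_{K_6}|Dv|^p\,de\le C$ by \eqref{eq:rescaled}.
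With $c_1=\eta(\varepsilon_1)/(2|K_6|)$, H\"older's inequality gives $|\{|Dv|>c_1\}\cap K_6|\ge c$.
In the original variables,
\[
 \nu\big(Q^\lambda_{36\rho}(e)\big)\le C\lambda\rho^{d+1}\le C\lambda^p\,\big|\{|Du|>c_1\lambda\}\cap Q^\lambda_{6\rho}(e)\big| .
\]
For fixed $\lambda$ these cylinders are the balls of the metric $\lambda^{p-1}|t|\vee|x|$.
By Vitali's covering lemma there are countably many disjoint cylinders $Q^\lambda_{6\rho(e_i)}(e_i)\subseteq U^\delta$ such that the $Q^\lambda_{30\rho(e_i)}(e_i)$ cover $\Sigma_\lambda\cap U$.
Summing over $i$ proves \eqref{eq:level}.
\end{proof}

\begin{theorem}\label{thm:pde}
Under the assumptions of Theorem \ref{thm:main} the following hold.
\begin{enumerate}[label=(\roman*)]
 \item The gradient $Du$ is continuous on $\cO\setminus\Sigma$, and $\Sigma$ has zero $(d+\alpha)$-dimensional Hausdorff measure for the parabolic metric.
 \item We have $f_n\to f$ in $L^1_\loc(\cO)$ and, in the sense of distributions on $\cO$,
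 \[
  \partial_tu+Lu+g_t(x,u,\sigma^\top Du)=0 .
 \]
 \item There is $\varepsilon=\varepsilon(T,d,p,\kappa)>0$ such that $Du\in L^{p+\varepsilon}_\loc(\cO)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:nu}, $Du\in L^p_\loc$.
So the right side of \eqref{eq:level} tends to zero as $\lambda\to\infty$, and $\nu(\Sigma)=0$.

\emph{Point (i).}
Continuity is contained in \eqref{eq:regular}.
Let $e\in\Sigma$.
For all small $r$ and $\lambda=r^{\alpha-1}$, the preceding proof shows that $\Theta^\lambda_{6r}(e)>\varepsilon_1$.
Since $Q^\lambda_{6r}(e)\subseteq Q_{6r}(e)$, this gives $\nu(Q_{6r}(e))\ge\varepsilon_1r^{d+\alpha}$.
By Vitali's lemma, the Hausdorff measure of a compact subset of $\Sigma$ is at most $C\nu(V)$, for every open set $V\subseteq\cO$ containing it.
It therefore vanishes.

\emph{Point (ii).}
By (i), $|\Sigma|=0$.
Together with $\nu(\Sigma)=0$ and \eqref{eq:regular} this gives $\nu=f\,de$, which is the equation.
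For $0\le\zeta\in C_c(\cO)$ we now know that $f_n\zeta\to f\zeta$ in measure and that the integrals converge.
Scheff\'e's lemma gives convergence in $L^1$.

\emph{Point (iii).}
We use Gehring's argument \cite{Geh}.
Put $G=|Du|/8$ and $\Phi(U)=\int_UG^p(G\wedge N)^\varepsilon de$, for $N\ge1$ and $\varepsilon\le1$.
By \eqref{eq:nu} and \eqref{eq:level},
\[
 \int_{U\cap\{G>\lambda\}}G^p\,de\le C\lambda^p\,|\{G>c\lambda\}\cap U^\delta|,\qquad\lambda\ge\lambda_0 .
\]
Multiplying by $\varepsilon\lambda^{\varepsilon-1}$ and integrating over $\lambda_0<\lambda<N$ gives
\[
 \Phi(U)\le\lambda_0^\varepsilon\int_UG^p\,de+C\varepsilon\,\Phi(U^\delta).
\]
Fix $\varepsilon<1/(d+1)$ with $C\varepsilon\le1/2$.
Iterate along $U_0=U$, $U_{i+1}=U_i^{\delta_i}$, where $\delta_i=2^{-i-1}\delta$.
All $U_i$ lie in $U^\delta$, and $\Phi(U^\delta)<\infty$.
Hence $\Phi(U)$ is bounded by a multiple of $\sum_i2^{-i}2^{i(d+1)\varepsilon}<\infty$, uniformly in $N$.
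Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $Y_t=u(t,X_t)=\sup_nY^n_t$ for $t<T$, $Y_T=\hat\varphi(X_T)$ and $Z_t=\sigma^\top_t(X_t)Du(t,X_t)$.
By Proposition \ref{prop:cont}, $Y$ is continuous on $(0,T]$.
On $[0,T)$ it is a nonnegative supermartingale.
So $Y_{0+}$ exists, is deterministic, and is at most $Y_0$.
Also $Y_{0+}\ge Y^n_0$ for all $n$.
Thus $Y$ is continuous on $[0,T]$.

Since $E\int_0^Tf_n(t,X_t)\,dt\le Y^n_0$, Fatou's lemma gives $E\int_0^Tf(t,X_t)\,dt\le Y_0$.
In particular $E\int_0^T|Z_t|^pdt<\infty$.
For $0<s\le t\le t'<T$,
\[
 Y^n_t-Y^n_s+\int_s^tf_n(r,X_r)\,dr=\int_s^tZ^n_r\,dW_r .
\]
By Dini's theorem, Theorem \ref{thm:pde}(ii) and \ref{L1}, the left side converges in probability, uniformly in $t\in[s,t']$.
Hence $Z^n$ converges in $L^2([s,t'])$ in probability.
By Lemma \ref{lem:limit} and \ref{L1} the limit is $Z$.
So
\[
 Y_t-Y_s+\int_s^tg_r(X_r,Y_r,Z_r)\,dr=\int_s^tZ_r\,dW_r ,
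\]
and by continuity this extends to $0\le s\le t\le T$.

Now replace $Y_T$ by $\varphi(X_T)$, which is almost surely at most $\hat\varphi(X_T)$.
The resulting pair belongs to $\cA(X)$ and satisfies \eqref{eq:main}.
It is minimal by Lemma \ref{lem:approx}.
Its control is unique because $\int Z\,dW$ is the continuous martingale part of $\cE(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:solv}]
The condition on $\varphi$ in (iii) means that $\varphi=\hat\varphi$ almost everywhere.
So (iii) implies (ii) by Theorem \ref{thm:main}, and (ii) implies (i).
If $(Y,Z)$ is a solution, then $Y$ is continuous and $Y\ge\cE(X)$.
Hence $\varphi(X_T)=Y_{T-}\ge\hat\varphi(X_T)$, and (iii) follows from \ref{L1}.

The necessary growth condition is \eqref{eq:HLT} at $(t,x)=(0,X_0)$.
For the sufficient one, let
\[
 \psi(t,x)=b+\Lambda(T-t)+\psi_0(t,x),\qquad\psi_0(t,x)=c\exp(N(T-t))(1+|x|^2)^{p'/2}.
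\]
Then $|L\psi|\le C\psi_0$ and $|D\psi|^p\le2^p(c\exp(NT))^{p-1}\psi_0$.
With $N=C+1$ and $c$ small we get $-(\partial_t+L)\psi\ge\Lambda(1+|D\psi|^p)$.
By It\^o's formula, $\psi(t,X_t)$ is the value process of a supersolution whenever $\varphi\le b+c|x|^{p'}$ almost everywhere.
\end{proof}

\section{Sharpness of the assumptions}\label{sec5}

The first example shows that the two exponents in \ref{bal} have to agree.
In the language of optimal control, it provides cheap travel along a network of thin roads, which becomes dense as $t\downarrow1$ but is hard to reach from a typical point at time $1$.

\begin{theorem}\label{thm:gap}
Let $2<q<p$, $d=2$ and $X=W$.
There are $T>1$, a smooth function $\varphi\colon\R^2\to[0,1]$ and a $C^2$ generator $g_t(x,z)$, convex in $z$ and with
\[
 |z|^q\le g_t(x,z)\le|z|^q+3|z|^p,
\]
such that $\cE_{1-}(X)\ge3/4$ almost surely and $P(\cE_1(X)\le1/4)>0$.
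\end{theorem}

\begin{proof}
Fix $\gamma\in(q,p)$ and $\beta\in(1,\gamma/q)$.
Put $\tau_j=2^{-j\gamma}$, $\rho_j=2^{-j\beta}$ and
\[
 \Gamma_j=\{x\in\R^2\colon x_1\in2^{-j}\Z\text{ or }x_2\in2^{-j}\Z\}.
\]
Let $k$ be a large integer and $T=1+\tau_k$.
In this proof constants depend only on $p,q,\gamma,\beta$.
For $j\ge k$ choose a smooth $a_j$ with values in $[0,1]$ that equals $1$ on $[1+\tau_{j+1},1+\tau_j]\times\{\dist(\cdot,\Gamma_j)\le\rho_j\}$ and vanishes outside $(1+\tau_{j+2},1+\tau_{j-1})\times\{\dist(\cdot,\Gamma_j)<2\rho_j\}$.
Define
\[
 g_t(x,z)=|z|^q+\sum_{j\ge k}a_j(t,x)\big((|z|-j)^+\big)^p .
\]
The sum is locally finite, and at most three $a_j$ are nonzero at any time.
So $g$ has the stated properties.
Let $\varphi$ be smooth with values in $[0,1]$, equal to $1$ where $\dist(\cdot,\Gamma_k)\le\rho_k$ and to $0$ where $\dist(\cdot,\Gamma_k)\ge2\rho_k$.

Since $(1,0)\in\cA(X)$, the minimal supersolution exists by \cite{DHK}.
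We have $0\le u\le1$.
Lemmas \ref{lem:approx}--\ref{lem:HL} use only the lower bound on $g$, so they apply with $q$ in place of $p$.
The proof of \eqref{eq:moving} does not use the growth of $g$ at all, so \eqref{eq:moving} also holds as stated, with the exponent $p'$.

\emph{Lower bound before time $1$.}
Let $J\ge k$ and $x'\in2^{-J}\Z^2$.
Start a curve $\xi$ at $x'$ at time $1+\tau_{J+1}$.
For $j=J,\dots,k$, during $[1+\tau_{j+1},1+\tau_j]$, let it move with constant speed inside $\Gamma_j$ from $2^{-j}\Z^2$ to $2^{-j+1}\Z^2$, along a path of length at most $2^{-j+1}$.
During the same interval let $r$ increase linearly from $\rho_{j+1}$ to $\rho_j$.
As $1<\beta<\gamma-1$, we have $1+|\xi'|+|r'|+r^{-1}\le C2^{j(\gamma-1)}$ there.
On the support of $m$ we have $a_j=1$, hence $A|Du|-f\le jA+A^{p'}$.
By \eqref{eq:moving}, for all $s\in(1+\tau_{J+1},T)$,
\[
 I(s)-I(1+\tau_{J+1})\le C\sum_{j\ge k}\big(j2^{-j}+2^{-j(p-\gamma)/(p-1)}\big)\le\frac14
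\]
if $k$ is large.
Since $u(s,x)\ge E[\varphi(x+W_{T-s})]$, we have $I(s)\to1$ as $s\uparrow T$.
So $u(1+\tau_{J+1},\cdot)\ge3/4$ at some point within distance $\rho_{J+1}$ of $x'$.

For any $x\in\R^2$, such space-time points converge to $(1,x)$ if $J\to\infty$ and $x'\to x$.
By \eqref{eq:HL} with exponent $q$, we get $u(t,x)\ge3/4-C(1-t)^{1-q'/2}$ for $t<1$, where $q'=q/(q-1)$.
Since $\cE_t(X)\ge u(t,W_t)$, it follows that $\cE_{1-}(X)\ge3/4$.

\emph{Upper bound at time $1$.}
For $0<s\le\tau_k$ let
\[
 \psi(s,x)=b\,(|x|^2+s)^{q'/2}s^{1-q'}+\frac{3b}{1-q'/2}\big(\tau_k^{1-q'/2}-s^{1-q'/2}\big),
\]
where $b>0$ satisfies $(bq')^q\le b(q'-1)$.
Direct differentiation gives
\[
 \partial_s\psi+\tfrac12\Delta\psi\le-b(q'-1)(|x|^2+s)^{q'/2}s^{-q'}\le-|D\psi|^q .
\]
Brownian paths are H\"older continuous of some order greater than $1/q$.
Hence $|D\psi|^q(s,W_{1+s}-W_1)$ is integrable near $s=0$, and $\psi(s,W_{1+s}-W_1)\to y_k:=3b\,\tau_k^{1-q'/2}/(1-q'/2)$ as $s\downarrow0$.
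For large $k$ we have $y_k\le1/4$.

Let $F$ be the event that $\dist(W_1,\Gamma_j)\ge3\rho_j$ for all $j\ge k$.
Then $P(F^c)\le C\sum_{j\ge k}2^j\rho_j<1$ for large $k$.
Put $(Y,Z)=(1,0)$ before time $1$, and on $F^c$ also afterwards.
On $F$ put $Y_1=y_k$ and $(Y,Z)_{1+s}=(\psi,D\psi)(s,W_{1+s}-W_1)$ until $Y$ reaches $1$, and $(Y,Z)=(1,0)$ from then on.

As long as $Y_{1+s}<1$ we have $|W_{1+s}-W_1|\le Cs^{1/q}$.
For $s\le\tau_{j-1}$, $j\ge k$ and $k$ large, this is at most $\rho_j$, because $\beta<\gamma/q$.
So all $a_j$ vanish along the path until $Y$ reaches $1$, and $\varphi(W_T)=0$ if it never does.
By It\^o's formula and $Y\ge0$, we get $(Y,Z)\in\cA(X)$.
Thus $\cE_1(X)\le1/4$ on $F$.
\end{proof}

The second example shows that the singular set of Theorem \ref{thm:pde} can be nonempty.

\begin{proposition}\label{prop:unbounded}
Let $d=1$ and $X=W$.
There are $T>1$, a bounded smooth $\varphi$ and a generator $g=a_0(t,x)|z|^p$, where $a_0$ takes two positive values, such that $Du$ is not essentially bounded on any neighborhood of $(1,0)$.
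In particular, $Z$ is not essentially bounded near time $1$.
\end{proposition}

\begin{proof}
Fix $\gamma\in(2,p)$ and put $\theta=1-p'(1-1/\gamma)$.
Then $0<\theta<(1/\gamma)\wedge(\alpha/2)$ and $p(\theta-1/\gamma)=\theta-1$.
Choose $b,h\in(0,1)$ with $(4b)^p\le b\theta/2$ and $2h^{1-2/\gamma}\le\theta/2$, and let $T=1+h$.
Let $a_0(1+s,x)=M$ if $s>0$ and $x>s^{1/\gamma}$, and $a_0=1$ elsewhere.
Let $\varphi\ge0$ be smooth and bounded, zero on $(-\infty,h^{1/\gamma}]$, with $E[\varphi(W_h)]\ge bh^\theta$.
Then $u(1,0)\ge bh^\theta$.

For $0<s<h$ apply \eqref{eq:moving} on $[1,1+s]$ with
\[
 r(1+\tau)=\big(\varepsilon^2+\tau\wedge(s-\tau)\big)^{1/2},\qquad\xi(1+\tau)=(\tau+\varepsilon)^{1/\gamma}+r(1+\tau).
\]
On the support of $m$ we have $f=M|Du|^p$.
By Young's inequality and the continuity of $u$, letting $\varepsilon\to0$ gives
\[
 u(1+s,s^{1/\gamma})\le u(1,0)+CM^{1-p'}s^\theta,
\]
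with $C$ independent of $M$.
Fix $M$ with $CM^{1-p'}\le b$.

On the region $\{0<s\le h,\ x\le s^{1/\gamma}\}$, where $a_0=1$, consider
\[
 \psi(s,x)=u(1,0)+bs^\theta\big(2(x^+)^2s^{-2/\gamma}-1\big).
\]
There we have $-\partial_s\psi\ge b\theta s^{\theta-1}$, $|D\psi|^p\le(4b)^ps^{\theta-1}$ and $\frac12D^2\psi\le2bh^{1-2/\gamma}s^{\theta-1}$.
So $\partial_s\psi+\frac12D^2\psi+|D\psi|^p\le0$.
Moreover, $\psi$ dominates $u(1+s,x)$ on the curve $x=s^{1/\gamma}$, and it dominates $\varphi$ at $s=h$.
The comparison argument of Lemma \ref{lem:approx}, stopped on leaving the region, gives $u_n(1+s,x)\le\psi(s,x)$.
Hence
\[
 u(1+s,0)\le u(1,0)-bs^\theta,\qquad0<s<h .
\]
If $Du$ were bounded near $(1,0)$, so would be $f$.
Testing the equation of Theorem \ref{thm:pde}(ii) with $s^{-1/2}\chi(x/\sqrt s)$ on $[1,1+s]$ would then give $u(1+s,0)-u(1,0)=O(\sqrt s)$.
This is impossible since $\theta<1/2$.
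The assertion on $Z$ follows from \ref{L1}.
\end{proof}

\begin{remark}
Ellipticity is needed too.
Let $V\subset\R$ be open and dense with $|V|<\infty$.
Take $T=2$, $X_t=W_{t\wedge1}$, $\varphi=0$ and $g=|z|^p+1_{\{t>1\}}1_V(x)$.
Every supersolution has $Y_1\ge1_V(W_1)$.
The envelope of $1_V$ is $1$, so Theorem \ref{thm:main} on $[0,1]$ gives $Y_{1-}\ge1$.
On the other hand, the process equal to $1$ on $[0,1)$ and to $(2-t)1_V(W_1)$ on $[1,2]$ is a supersolution with $Z=0$.
So the minimal supersolution jumps at time $1$ with positive probability.
\end{remark}

\appendix
\section{Small oscillation and regularity: technical results}\label{app}

We prove Lemma \ref{lem:epsreg} along the lines of \cite{Sav,Wang}.
Here $L$ is any operator satisfying \ref{ell}, and constants depend only on $d,p,\kappa$.
Two further classical facts are needed.
Let $\Pi=(0,\frac14)\times B_{1/2}$ and $w\in\cW(\Pi)$.
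\begin{enumerate}[label=(L\arabic*),leftmargin=40pt,start=4]
 \item\label{L4} (Krylov--Safonov \cite{KS}.) If $w\ge0$, $(\partial_t+L)w\le0$ and $|\{w\ge\frac12\}|\ge\eta>0$, then $w(0,0)\ge c(\eta)>0$.
 \item\label{L5} (Krylov \cite{Kry76}, Tso \cite{Tso}.) If $w\le0$ on $\partial_p\Pi$ and $M=\sup w>0$, then
 \[
  M^{d+1}\le C\int_{\{w>0,\ |Dw|\le M\}}\Big(\big(\partial_tw+\tr(aD^2w)\big)^-\Big)^{d+1}de .
 \]
\end{enumerate}
The restriction on the gradient in \ref{L5} is essential for us, so we recall where it comes from.
Let $w$ be smooth.
An affine function $b+\xi\cdot x$ with $M/2\le b\le3M/4$ and $|\xi|\le M/4$ touches $w(t,\cdot)$ from above at the largest time $t$ at which the two graphs meet.
At the contact point $w\ge3M/8$, $Dw=\xi$, $D^2w\le0$ and $\partial_tw\le0$.
The map $(t,x)\mapsto(w-x\cdot Dw,Dw)$ has Jacobian $|\partial_tw\det D^2w|$.
The area formula and the inequality of arithmetic and geometric means give \ref{L5}, with the integral over $\{w\ge3M/8,\,|Dw|\le M/4\}$.
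The general case follows by approximation in $\cW(\Pi)$, under which $w$ and $Dw$ converge uniformly.

Write $Q_r=Q_r(0)$.
We call $w\in\cW(Q_1)$ a \emph{$\delta$-solution} if $\osc_{Q_1}w\le1$ and
\[
 0\le-(\partial_t+L)w\le\delta(1+|Dw|^p).
\]

\begin{lemma}\label{lem:decay}
There are $\theta,\delta\in(0,1)$ such that every $\delta$-solution satisfies $\osc_{Q_\theta}w\le\theta^\alpha$.
\end{lemma}

\begin{proof}
We may assume $0\le w\le1$.

\emph{Step 1.}
There are $\theta_0,c_0\in(0,1)$ such that every $1$-solution satisfies $\osc_{Q_{\theta_0}}w\le1-c_0$.
To see this, let $e=(t,x)\in Q_{1/2}$ and $N(e)=|\{w>\frac12\}\cap(e+\Pi)|$.
Apply \ref{L5} on $e+\Pi$ to
\[
 (s,x')\mapsto w(s,x')-\tfrac12-2(s-t)-2|x'-x|^2 .
\]
On the domain of integration we have $w>\frac12$ and $|Dw|\le3$, so the integrand is bounded by $C$.
Hence $w(e)\le\frac12+CN(e)^{1/(d+1)}$.
Fix $\eta>0$ such that $N(e)\le3\eta$ implies $w(e)\le\frac34$.
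Fix $\theta_0\le\frac12$ such that the symmetric difference of $e+\Pi$ and $\Pi$ has measure at most $\eta$ for $e\in Q_{\theta_0}$.
If $N(0)\le2\eta$, then $w\le\frac34$ on $Q_{\theta_0}$.
Otherwise $N\ge\eta$ on $Q_{\theta_0}$, and $w\ge c(\eta)$ there by \ref{L4}.

\emph{Step 2.}
Let $\gamma>0$, and choose $J$ with $(1-c_0)^J\le\gamma$.
For $(t_0,x_0)\in\bar Q_{1/2}$ and $r_j=\theta_0^j/2$, consider
\[
 (1-c_0)^{-j}\,w(t_0+r_j^2t,\,x_0+r_jx),\qquad0\le j\le J .
\]
If $\delta$ is small in terms of $J$, all these functions satisfy the differential inequalities of a $1$-solution.
By Step 1 and induction, their oscillation on $Q_1$ is at most $1$.
Hence $\osc_{Q_{r_J}(e)}w\le\gamma$ for all $e\in\bar Q_{1/2}$.
Mollifying at scale $r_J$ gives a smooth $\tilde w$ on $\bar Q_{1/2}$ with $0\le\tilde w\le1$, $|w-\tilde w|\le\gamma$, and $C^2$ norm bounded in terms of $\gamma$.

By \ref{L2} there is $h\in\cW(Q_{1/2})$ with $(\partial_t+L)h=0$, $h=\tilde w$ on $\partial_pQ_{1/2}$ and $|Dh|\le N_\gamma$.
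By \ref{L3}, $0\le h\le1$ and
\[
 h-\gamma\le w\le h+\gamma+\delta(1+N_\gamma^p)\big(\tfrac14-t\big)\qquad\text{on }Q_{1/2}.
\]
So $|w-h|\le2\gamma$ if $\delta$ is small.
The interior estimate gives $\osc_{Q_\theta}h\le C\theta$ for $\theta\le\frac14$, with $C$ independent of $\gamma$.
Thus $\osc_{Q_\theta}w\le C\theta+4\gamma$.
Since $\alpha<1$, we can choose first $\theta$, then $\gamma$ and then $\delta$ so that this is at most $\theta^\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:epsreg}]
Let $\osc_{Q_r(e_0)}u\le\varepsilon_0r^\alpha$.
By Dini's theorem, $\osc_{Q_r(e_0)}u_n\le2\varepsilon_0r^\alpha$ for all large $n$.
Fix such an $n$.
For $e=(t_1,x_1)\in Q_{r/2}(e_0)$ and $\rho\le r/2$ put
\[
 w_{e,\rho}(t,x)=\rho^{-\alpha}\big(u_n(t_1+\rho^2t,x_1+\rho x)-u_n(e)\big).
\]
Since $2-\alpha=p(1-\alpha)=p'$, inequality \eqref{eq:twosided} becomes, for the rescaled operator,
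\begin{equation}\label{eq:zoom}
 0\le-(\partial_t+L)w_{e,\rho}\le\Lambda\big(\rho^{p'}+|Dw_{e,\rho}|^p\big)\qquad\text{on }Q_1 .
\end{equation}
Let $\theta,\delta$ be as in Lemma \ref{lem:decay}.
Require that $\Lambda(4\varepsilon_0)^{p-1}\le\delta$ and $r_0^{p'}\le(4\varepsilon_0)^p$.
Then $w_{e,\rho}/(4\varepsilon_0)$ is a $\delta$-solution whenever its oscillation on $Q_1$ is at most $1$.
This holds for $\rho=r/2$ and, by Lemma \ref{lem:decay} and induction, for $\rho=\theta^jr/2$.
Therefore
\begin{equation}\label{eq:allscales}
 \osc_{Q_1}w_{e,\rho}\le4\theta^{-\alpha}\varepsilon_0\qquad\text{for all }e\in Q_{r/2}(e_0),\ \rho\le r/2 .
\end{equation}

Put $R(e)=r/2-\|e-e_0\|$, and let $e$ maximize $R^{1-\alpha}|Du_n|$ over $\bar Q_{r/2}(e_0)$.
Suppose that the maximum exceeds $2^{1-\alpha}$, and define $\rho$ by $\rho^{\alpha-1}=|Du_n(e)|$.
Then $\rho<R(e)/2$, so $R\ge R(e)/2$ on $Q_\rho(e)$.
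By maximality, $|Dw_{e,\rho}|\le2$ on $Q_1$, and $|Dw_{e,\rho}(0)|=1$.
By \eqref{eq:zoom}, \eqref{eq:allscales} and \ref{L2}, a H\"older norm of $Dw_{e,\rho}$ on $Q_{1/2}$ is bounded independently of $\varepsilon_0\le1$.
Hence $\osc_{Q_1}w_{e,\rho}\ge c$, which contradicts \eqref{eq:allscales} if $\varepsilon_0$ is small.

So $|Du_n|\le(2/R)^{1-\alpha}\le8r^{\alpha-1}$ on $Q_{r/4}(e_0)$ for all large $n$.
The finitely many remaining gradients are continuous, and the lemma follows.
\end{proof}

\end{document}
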